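# A short proof of the period-map criterion for the $C_{\rm st}$ conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colmez, Nizioł and Shao proved that the total space of a smooth proper family over a small $p$-adic disc satisfies the $C_{\rm st}$ conjecture if and only if its period maps are constant, if and only if its $p$-adic local systems are geometrically constant. In particular, the conjecture is false. We give a short proof, based on an elementary fact about submodules of $V\otimes_{\mathbf Q_p}\mathbf B_{\rm dR}^+$. The same proof applies to projective families over polydiscs of any dimension, which answers a question of these authors.

## 1. Statements

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Put $C=\widehat{\overline K}$, $\breve C=W(\bar k)[1/p]$ and $B=\mathbf B_{\rm dR}^+$. Fix $r\ge1$. For a smooth dagger variety $Z$ over $K$ and $0\le j\le r$, put

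$$
\begin{aligned}
\mathrm{Et}^j(Z)&=H^j_{\text{proét}}(Z_C,\mathbf Q_p(r)), &
\mathrm{HK}^j(Z)&=(H^j_{\rm HK}(Z_C)\otimes_{\breve C}\mathbf B_{\rm st}^+)^{N=0,\varphi=p^r},\\
\mathrm F^j(Z)&=H^j\big(\mathrm{Fil}^r(R\Gamma_{\rm dR}(Z)\otimes_KB)\big), &
\mathrm{DR}^j(Z)&=H^j_{\rm dR}(Z)\otimes_KB,
\end{aligned}
$$

with solid tensor products. The *$C_{\rm st}$ conjecture in degree $i\le r$* [CN2] asserts that the sequence of solid $\mathbf Q_p$-modules

$$
0\to \mathrm{Et}^i(Z)\to \mathrm{HK}^i(Z)\oplus \mathrm F^i(Z)\xrightarrow{\ \delta^i_Z\ }\mathrm{DR}^i(Z)\to0
$$

is exact. Colmez and Nizioł proved it for proper varieties, Stein varieties, products of these, and several other classes [CN2].

Let $f:\mathcal X\to U$ be a smooth proper morphism of smooth rigid varieties over $K$. It gives the following standard objects, all compatible with passage to fibres.

* The de Rham bundles $\mathcal H^j$, with Gauss–Manin connection $\nabla$ and Hodge subbundles $\mathrm{Fil}^a\mathcal H^j=R^jf_*\Omega^{\ge a}_{\mathcal X/U}$. (Relative Hodge–de Rham degeneration follows by semicontinuity from degeneration on the fibres [Sch, Cor. 1.8].)
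* The lisse sheaves $R^jf_*\mathbf Z_p$ [SW, Th. 10.5.1].

Let $S\subset U$ be a dagger or open polydisc of dimension $\dim U$, centred at $s\in U(K)$. Assume that $S$ is *small*, meaning that every $\mathcal H^j$ has a horizontal basis on $S$. Put $X=\mathcal X\times_US$. If $S$ is a dagger polydisc, cohomology over $S$ is the colimit of cohomology over strictly larger polydiscs $S'$, and "constant on $S_C$" means constant on some $S'_C$.

For $u\in S(K)$, evaluation identifies $D^j=\Gamma(S,\mathcal H^j)^{\nabla=0}$ with $H^j_{\rm dR}(X_u)$. The Hodge filtration of $X_u$ thus gives a filtration $\mathrm{Fil}^\bullet_u$ of $D^j$. The *period map* of $\mathcal H^j$ is $u\mapsto\mathrm{Fil}^\bullet_u$.

**Theorem 1** ([CNS, Th. 4.9, Cor. 4.13]). *Suppose $\dim S=1$ and $1\le i\le r$. The following are equivalent.*

1. *$X$ satisfies the $C_{\rm st}$ conjecture in degree $i$.*
2. *The period map of $\mathcal H^j$ is constant for $j=i-1,i$.*
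3. *The Higgs field $\operatorname{gr}\nabla$ of $\mathcal H^j$ vanishes on $S$, that is, every $\mathrm{Fil}^a\mathcal H^j$ is $\nabla$-stable, for $j=i-1,i$.*
4. *$R^jf_*\mathbf Q_p$ is constant on $S_C$ for $j=i-1,i$.*

*In particular, (1) does not depend on $r\ge i$.*

**Corollary 2.** *Let $p$ be odd, and let $\lambda_0\in\mathcal O_K$ with $\lambda_0(1-\lambda_0)$ a unit. Let $S$ be a dagger or open disc centred at $\lambda_0$, of radius $<|p|^{1/(p-1)}$. The total space of the Legendre family $y^2=x(x-1)(x-\lambda)$ over $S$ violates the conjecture in degrees $i=1,2$, for every $r\ge i$.*

Radius $|p|^2$ gives the counterexamples of [CNS, Th. 3.8, Cor. 3.30].

In [CNS, §4.3] it is shown that Theorem 1 fails for a non-projective family over a two-dimensional polydisc, and it is asked whether this can happen for a projective family. It cannot.

**Theorem 3.** *If $\mathcal X$ carries a line bundle that is ample on the fibres of $f$, then Theorem 1 holds for $S$ of any dimension.*

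### What is new

The only earlier proofs of Theorem 1 and of the counterexamples that I know are those of [CNS]. The proof below dispenses with four of their ingredients:

* the translation of the conjecture into acyclicity of vector bundles on the Fargues–Fontaine curve;
* the computation of the image of $\mathrm F^j(X)$ in $\mathrm{DR}^j(X)$, carried out in their appendix;
* Scholze's relative de Rham comparison theorem and the theory of de Rham local systems;
* for the counterexample, the Gauss–Manin matrix and the Frobenius slopes (or Serre–Tate theory, in their second proof).

The simplification is to work inside $V\otimes B$, where $V$ is the étale cohomology of one fibre. There the conjecture, the lifting of filtered de Rham classes from the fibre, and the lifting of étale classes become three visibly equivalent conditions on one submodule (Lemma 4). That submodule never has to be computed. It remains to use that a disc has cohomological dimension one. For Theorem 3, which is new, hard Lefschetz replaces this last fact.

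The idea of comparing $X$ with a fibre is due to [CNS], and (a)$\Rightarrow$(b) in Lemma 4 is an elementary form of their slope argument. Lemma 5(i),(ii) and Steps 1 and 4 of §5 are standard arguments that they also use. No result of [CNS] is assumed.

## 2. Results quoted

**(B) The basic comparison theorem** ([CN1]; see also [CN2, §1.3] and [CN3, §2.3]). For $j\le r$ there is a functorial exact sequence

$$
0\to\operatorname{coker}\delta_Z^{j-1}\to \mathrm{Et}^j(Z)\to \mathrm{HK}^j(Z)\oplus \mathrm F^j(Z)\xrightarrow{\ \delta^j_Z\ }\mathrm{DR}^j(Z),
$$

whose first term is zero for $j=0$. This is the Mayer–Vietoris sequence of the syntomic complex, and it defines the maps in the conjecture. There is also a functorial Hyodo–Kato isomorphism $H^j_{\rm HK}(Z_C)\otimes_{\breve C}C\simeq H^j_{\rm dR}(Z)\otimes_KC$.

**(P) The proper case** ([CN2, §6], [Sch]). Let $Y$ be smooth and proper over $K$, and let $j\le r$. Then $Y$ satisfies the conjecture, $V=\mathrm{Et}^j(Y)$ is finite-dimensional over $\mathbf Q_p$, and the maps above induce isomorphisms

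$$
V\otimes_{\mathbf Q_p}B\ \xrightarrow{\sim}\ \mathrm F^j(Y)\ \xrightarrow{\sim}\ \sum_{a=0}^j\mathrm{Fil}^aH^j_{\rm dR}(Y)\otimes t^{r-a}B\ \subset\ \mathrm{DR}^j(Y).
$$

The second isomorphism is Hodge–de Rham degeneration. The composite is $\mathrm{Fil}^r$ of the de Rham comparison isomorphism.

**(A) Affinoid curves.** If $Z$ is a smooth affinoid curve over $C$, then $H^m_{\text{ét}}(Z,\mathbf F_p)=0$ for $m\ge2$. See, for example, [LRZ, Prop. 5.1.2].

Both (B) and (P) are also used in [CNS]. The first is needed to state the conjecture. The proper case cannot be avoided either, since the conjecture for $Y$ is contained in Theorem 1 for the constant family $Y\times S$.

## 3. The key lemma

**Lemma 4.** *Let $Y\to X$ be a morphism of smooth dagger varieties over $K$, with $Y$ proper. Let $j\le r$, and suppose that $H^j_{\rm dR}(X)\to H^j_{\rm dR}(Y)$ is an isomorphism. The following are equivalent.*

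* (a) *$\delta^j_X$ is surjective.*
* (b) *$\mathrm F^j(X)\to\mathrm F^j(Y)$ is surjective.*
* (c) *$\mathrm{Et}^j(X)\to\mathrm{Et}^j(Y)$ is surjective.*

*Proof.* By the Hyodo–Kato isomorphism, restriction identifies the maps $\mathrm{HK}^j\to\mathrm{DR}^j$ for $X$ and for $Y$. Let $Q$ be their common cokernel, and let $V=\mathrm{Et}^j(Y)$. Then (B) and (P) give a commutative diagram with exact rows:

$$
\begin{array}{ccccccccc}
&&\mathrm{Et}^j(X)&\to&\mathrm F^j(X)&\to&Q\\
&&\downarrow&&\downarrow&&\|\\
0&\to&V&\to&V\otimes B&\to&Q&\to&0.
\end{array}
$$

Let $L\subset V\otimes B$ be the image of $\mathrm F^j(X)$. It is a $B$-submodule. By the diagram, the image of $\mathrm{Et}^j(X)$ in $V$ is $L\cap V$. The three conditions therefore read

$$
\text{(a)}\ \ L+V=V\otimes B,\qquad \text{(b)}\ \ L=V\otimes B,\qquad \text{(c)}\ \ L\supset V.
$$

Clearly (c)$\Leftrightarrow$(b)$\Rightarrow$(a). If (a) holds, the $B$-module $(V\otimes B)/L$ is finite-dimensional over $\mathbf Q_p$. Every nonzero $B$-module has $B/tB=C$ as a subquotient, so this module is zero. This is (b). $\square$

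We argued with underlying modules, but (a) means the same for solid modules. Indeed, a solid epimorphism is surjective on underlying modules. Conversely, under (b) the map $\mathrm F^j(X)\to V\otimes B$ splits, because its target is finite free. Hence $\mathrm F^j(X)\to Q$ is a solid epimorphism by (P).

## 4. Invariant classes lift

We return to the family $X\to S$.

**Lemma 5.** *Suppose $\dim S=1$.*

* (i) *$H^j_{\rm dR}(X)\to D^j$ is an isomorphism.*
* (ii) *$H^j(X,\Omega_X^{\ge a})\to\Gamma(S,\mathrm{Fil}^a\mathcal H^j)^{\nabla=0}$ is surjective.*
* (iii) *If $\Delta\subset S$ is an affinoid disc centred at $s$, then $H^j_{\text{proét}}(\mathcal X_{\Delta,C},\mathbf Q_p)\to H^0(\Delta_C,R^jf_*\mathbf Q_p)$ is surjective.*

*Proof.* Coherent sheaves on $S$ are acyclic. Hence the Katz–Oda sequence [KO]

$$
0\to f^*\Omega^1_S\otimes\Omega^{\ge a-1}_{X/S}[-1]\to\Omega^{\ge a}_X\to\Omega^{\ge a}_{X/S}\to0
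$$

gives a long exact sequence

$$
\cdots\to H^j(X,\Omega_X^{\ge a})\to\Gamma(S,\mathrm{Fil}^a\mathcal H^j)\xrightarrow{\nabla}\Gamma(S,\Omega^1_S\otimes\mathrm{Fil}^{a-1}\mathcal H^j)\to\cdots.
$$

This proves (ii). For $a=0$, termwise integration in a horizontal basis is a continuous right inverse of $\nabla$, for every $j$. This proves (i).

For (iii), by the Leray spectral sequence and quasi-compactness, it suffices to show that $H^m(\Delta_C,\mathbb L)=0$ for $m\ge2$ and every lisse $\mathbf Z_p$-sheaf $\mathbb L$.

If $\mathbb L$ is finite, pass to the finite étale cover given by a Sylow $p$-subgroup of its monodromy group. Pullback is injective on cohomology, since the degree is prime to $p$. On the cover, $\mathbb L$ is an iterated extension of copies of $\mathbf F_p$, so (A) applies. For general $\mathbb L$, the finite case shows that the transition maps between the groups $H^1(\Delta_C,\mathbb L/p^n)$ are surjective. There is thus no $\varprojlim^1$ term, and the vanishing passes to the limit. $\square$

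## 5. Proof of Theorem 1

By (B), condition (1) says that $\delta_X^{i-1}$ and $\delta_X^i$ are surjective. So we fix a single degree $j\le r$, and show that condition (a), the surjectivity of $\delta^j_X$, is equivalent to each of (2), (3), (4) for this $j$.

By Lemma 5(i), Lemma 4 applies to $X_u\to X$ for every $u\in S(K)$. Note that (a) does not involve $u$.

**Step 1: (2)$\Leftrightarrow$(3).** Both are equivalent to

$$
\mathrm{Fil}^a\mathcal H^j=\mathrm{Fil}^a_s\otimes_K\mathcal O_S\quad\text{for all }a.\tag{$*$}
$$

Clearly $(*)$ implies both. Conversely, consider the image of $v\in\mathrm{Fil}^a_s$ in $\Gamma(S,\mathcal H^j/\mathrm{Fil}^a)$. Under (2) it vanishes on the Zariski dense set $S(K)$. Under (3) it is horizontal and vanishes at $s$. In both cases it is zero, and $(*)$ follows by comparing ranks.

**Step 2: (a)$\Rightarrow$(2).** By (b) and (P), the image of $\mathrm F^j(X)$ in $D^j\otimes B$ equals $\sum_{a=0}^j\mathrm{Fil}^a_u\otimes t^{r-a}B$ for every $u$. Let $v\in D^j$ and $0\le a\le j$. Using a basis adapted to $\mathrm{Fil}^\bullet_u$, we see that this module contains $v\otimes t^{r-a}$ exactly when $v\in\mathrm{Fil}^a_u$. So $\mathrm{Fil}^a_u$ is independent of $u$.

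**Step 3: (2)$\Rightarrow$(a).** By $(*)$ and Lemma 5(ii), each $v\in\mathrm{Fil}^a_s$ lifts to $H^j(X,\Omega_X^{\ge a})$. So $v\otimes t^{r-a}$ lifts to $\mathrm F^j(X)$. These elements, for $0\le a\le j$, generate $\mathrm F^j(X_s)$. Hence (b) holds, and so does (a).

**Step 4: (a)$\Rightarrow$(4).** By (c), a basis of $H^j_{\text{ét}}(X_{s,C},\mathbf Q_p)$ lifts to classes on $X_C$. These define a map from a constant local system to $R^jf_*\mathbf Q_p$ on $S_C$ (on some $S'_C$ in the dagger case). It is an isomorphism at $s$, hence everywhere by connectedness.

**Step 5: (4)$\Rightarrow$(3).** Choose an affinoid disc $\Delta\subset S$ and a strictly smaller dagger disc $S_1$, both centred at $s$. By (4) and Lemma 5(iii), every class in $H^j_{\text{ét}}(X_{s,C},\mathbf Q_p)$ extends over $\Delta_C$. So the family over $S_1$ satisfies (c), and hence (a). By Steps 2 and 1, the Higgs field vanishes on $S_1$. It is a map of vector bundles, so it vanishes on $S$. $\square$

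## 6. Proof of Corollary 2

*The disc is small.* Put $w=\lambda-\lambda_0$ and $\partial=\nabla_{d/d\lambda}$. The Legendre curve is smooth and proper over $\mathcal O_K[\lambda,1/(\lambda(1-\lambda))]\subset\mathcal O_K[[w]]$. So $\mathcal H^j$ comes from a finite free $\mathcal O_K[[w]]$-module that is stable under $\partial$. For $e$ in this module, the series

$$
\sum_{n\ge0}\frac{(-w)^n}{n!}\,\partial^ne
$$

converges for $|w|<|p|^{1/(p-1)}$, is horizontal, and agrees with $e$ at $w=0$. Applied to a basis, this gives a horizontal basis.

*The Hodge line is not $\nabla$-stable.* This can be checked over $K(\lambda)$. The line is spanned by $\omega=dx/y$, and differentiating with $x$ fixed gives

$$
\partial\omega=\frac{\omega}{2(x-\lambda)}.
$$

This form has exactly one pole, of order two, at $(\lambda,0)$. If it were equal to $c\,\omega+dh$ with $c\in K(\lambda)$, the rational function $h$ would have exactly one pole, and that pole would be simple. This is impossible on a curve of genus one.

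So (3) fails for $j=1$, and Theorem 1 gives the corollary. $\square$

Only Lemma 4 (a)$\Rightarrow$(b), Lemma 5(i), and Steps 1 and 2 are needed for this counterexample.

## 7. Proof of Theorem 3

Section 5 uses $\dim S=1$ only through Lemma 5. It therefore suffices to prove that lemma for projective families over polydiscs. We may assume that $f$ has pure relative dimension $n$. We use Deligne's criterion [De]:

> Let $E$ be a first-quadrant spectral sequence with an endomorphism $\ell$ of bidegree $(0,2)$. If $\ell^k:E_2^{m,n-k}\to E_2^{m,n+k}$ is bijective for all $m,k\ge0$, then $E$ degenerates at $E_2$.

Here is the proof. Suppose $E_\rho=E_2$, with $\rho\ge2$. This page is generated under $\ell$ by the classes $x\in E_\rho^{m,n-k}$ with $k\geq 0$ and $\ell^{k+1}x=0$. For such a class, $d_\rho x\in E_\rho^{m+\rho,\,n-k-\rho+1}$ is killed by $\ell^{k+1}$. But $\ell^{k+\rho-1}$ is injective on that group, so $d_\rho x=0$.

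*De Rham cohomology.* Filter $\Omega_X^\bullet$ by the ideals generated by $f^*\Omega_S^m$, as in [KO]. The induced filtrations on the $\Omega_X^{\ge a}$, for $a\in\mathbf Z$, give spectral sequences

$$
E_1^{m,q}(a)=\Gamma(S,\Omega_S^m\otimes\mathrm{Fil}^{a-m}\mathcal H^q)\ \Longrightarrow\ H^{m+q}(X,\Omega_X^{\ge a}),\qquad d_1=\nabla.
$$

For $a=0$, the Poincaré lemma on $S$ gives $E_2^{m,q}(0)=0$ for $m>0$. This proves (i).

Cup product with the Chern class $\ell\in H^2(X,\Omega_X^{\ge1})$ of the line bundle preserves the filtration. It therefore defines maps of spectral sequences $E^{m,q}(a)\to E^{m,q+2}(a+1)$. The maps of vector bundles

$$
\ell^k:\mathrm{Fil}^b\mathcal H^{n-k}\to\mathrm{Fil}^{b+k}\mathcal H^{n+k}\qquad(b\in\mathbf Z,\ k\ge0)
$$

are isomorphisms. Indeed, this can be checked at classical points, where it is the hard Lefschetz theorem, with Hodge filtrations, for a smooth projective variety in characteristic zero.

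Deligne's criterion thus applies to $\bigoplus_{a\in\mathbf Z}E(a)$. Hence the edge map to $E_2^{0,j}(a)=\Gamma(S,\mathrm{Fil}^a\mathcal H^j)^{\nabla=0}$ is surjective, which is (ii).

*Étale cohomology.* Let $\Delta\subset S$ be an affinoid polydisc centred at $s$, and trivialize $\mathbf Q_p(1)$ over $C$. The étale Chern class $\ell$ acts on the Leray spectral sequence of $\mathcal X_{\Delta,C}\to\Delta_C$. The map of local systems

$$
\ell^k:R^{n-k}f_*\mathbf Q_p\to R^{n+k}f_*\mathbf Q_p
$$

is an isomorphism at $s$ by hard Lefschetz, hence on all of $\Delta_C$. By Deligne's criterion the spectral sequence degenerates, which gives (iii). $\square$
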